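\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\I}{\mathsf{I}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Hs}{\mathcal{H}^*}
\newcommand{\Hp}{\mathcal{H}^+}
\newcommand{\Th}{\mathfrak{T}}
\newcommand{\Tay}{\mathcal{T}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\halt}{\mathsf{halt}}
\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Call}{\mathsf{Call}}
\newcommand{\rk}[1]{\lVert #1\rVert}
\newcommand{\reds}{\longrightarrow_\beta^*}
\newcommand{\redi}{\longrightarrow_\beta^\infty}
\newcommand{\linf}{\Lambda_\infty^{001}}

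\begin{document}

\title[Undecidability of one-sided invertibility]
{Undecidability of one-sided invertibility\\
in the $\lambda\beta\eta$-calculus, via Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{lambda-calculus, invertibility, hereditary permutations,
Taylor expansion, undecidability}

\begin{abstract}
The $\lambda$-terms having a two-sided inverse modulo $\beta\eta$-conversion
have been known since the work of Dezani-Ciancaglini and of Bergstra and Klop.
Those having a left or a right inverse modulo $\beta$-conversion are known too.
On normal forms, all these characterisations are decidable. The case of
one-sided inverses modulo $\beta\eta$-conversion has remained open.

We show that no such characterisation exists in this case: left invertibility
and right invertibility of closed $\beta\eta$-normal forms are
$\Sigma^0_1$-complete. Both problems are undecidable in every $\lambda$-theory
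between $\lambda\beta\eta$ and $\Hs$. The proof is a simulation of arbitrary
computations that stays correct when an unknown, possibly infinite hereditary
permutation is inserted at each call. Its correctness follows from a descent on
the size of Taylor approximants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed $\lambda$-terms form a monoid under composition as soon as they are taken
modulo $\beta\eta$-conversion, and Curry and Feys asked which of its elements are
invertible \cite{CF58}. Dezani-Ciancaglini answered the question for normal forms
\cite{Dez76}: the invertible ones are the \emph{finite hereditary permutations},
which only reorder their arguments, the arguments of these arguments, and so on.
Bergstra and Klop removed the restriction to normal forms, and showed that
infinite hereditary permutations play the same role in the maximal sensible
theory $\Hs$ \cite{BK80}. These groups are still being studied \cite{BDMS26}.

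One-sided inverses are well understood in the absence of $\eta$. Böhm and
Dezani-Ciancaglini described the normal forms having a left or a right inverse
modulo $\beta$-conversion \cite{BD74}, and Margaria and Zacchi extended the
description to all terms by means of Böhm trees \cite{MZ83}. The corresponding
problem for $\beta\eta$-conversion is left open in Barendregt's book
\cite[Chap.~21]{Bar84}. Böhm and Tronci related left inverses to systems of
equations whose right-hand sides are variables, and solved a class of these
systems \cite{BT91}; see also \cite{BP88,PT90}. Later work on retractions uses
the calculus without $\eta$ \cite{CDDMZ17}. To our knowledge, the general
problem has not been settled.

On arbitrary terms, all these properties are undecidable by Scott's theorem. What
is sought is a criterion that can be read on the Böhm tree, and that is therefore
decidable on normal forms, as the known ones are.

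\medskip

In this paper we prove that there is no such criterion. A normal form contains no
computation, so we have to make its inverse start one. The natural plan is to
freeze each redex $(\lambda x.P)Q$ of a program as $a\,(\lambda x.P)\,Q$, and to
force any inverse to substitute the identity for the variable $a$. Pinning down
an unknown in this way is a standard route to the undecidability of general
systems of equations; see \cite{PT90} for systems close to the decidable ones.
Here, however, we are only able to force $a$ to be \emph{invertible}. The inverse
may then permute the arguments of every call, differently at each depth, and so
turn a divergent program into a convergent one.

We thus need programs that detect every harmful permutation. To reason about them
we use the Taylor expansion of Ehrhard and Regnier \cite{ER08}, which Cerda
and Vaux Auclair also use to simulate infinitary reduction \cite{CV23}. Their
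argument rests on the fact that an approximant can follow any reduction of a
term, that it never grows in the process, and that it is consequently exhausted
at a finite stage. In our setting the unknown permutation may be infinite and
the program may run forever, but a successful inversion is witnessed by one
approximant. Unfolding the permutation does not increase its size, whereas each
step of the program decreases it.

\paragraph{\bf Contributions and structure of the paper.}
Section~\ref{sec:inv} recalls the description of invertible terms and introduces
\emph{disguises}, which are terms seen through a hereditary permutation. In
Section~\ref{sec:tay} we derive from the Taylor expansion a rank on terms.

Section~\ref{sec:sim} contains the main construction, a translation of programs
that is sound up to disguises (Theorem~\ref{thm:robust}). It has to deal with
two kinds of interference.
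\begin{enumerate}
\item A permutation may hand over to a function a variable that it has itself
  abstracted, instead of an actual argument. We only use functions that either
  call such a variable or lose information about it, and in both cases the result
  is no longer invertible.
\item A permutation may exchange two actual arguments. We give them different
  arities, so that an exchange leads to a call with a missing argument, which is
  an instance of the first situation.
\end{enumerate}

In Section~\ref{sec:undec} we deduce that both kinds of one-sided invertibility
are undecidable for normal forms, in every theory between $\lambda\beta\eta$ and
$\Hs$ (Theorem~\ref{thm:main}). The same holds for the systems of Böhm and
Tronci, already with one equation and one unknown (Corollary~\ref{cor:sep}). We
also check that allowing infinitary inverses changes nothing in
$\lambda\beta\eta$ (Proposition~\ref{prop:finite}).

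\section{Invertible $\lambda$-terms}\label{sec:inv}

\subsection{Theories and inverses}

Our notation is that of \cite{Bar84}. Terms are finite unless otherwise stated,
they are taken up to $\alpha$-equivalence, and substitution $M[N/x]$ avoids
captures. We write $\I=\lambda x.x$, $\K=\lambda pq.p$ and
$\Omega=(\lambda x.xx)(\lambda x.xx)$. A term is \emph{solvable} if it has a head
normal form (\textsc{hnf}).

We write $M\approx N$ for equality in $\Hs$: for every context $C$, the term
$C[M]$ is solvable iff $C[N]$ is. The following properties are classical
\cite[\S16.2]{Bar84}.

\begin{fact}\label{fact:H}\hfill
\begin{enumerate}
\item The relation $\approx$ is a consistent $\lambda$-theory. It contains
  $\beta\eta$-conversion and identifies terms having the same Böhm tree.
\item If $xM_1\cdots M_m\approx yN_1\cdots N_n$, then $x=y$, $m=n$, and
  $M_i\approx N_i$ for all $i$.
\end{enumerate}
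\end{fact}

In particular $\approx$ is stable under substitution. By applying both sides to
fresh variables, one sees that two \textsc{hnf}s with distinct free head
variables are never related by $\approx$.

\begin{defi}[inverses]
Let $\Th$ be a $\lambda$-theory. A closed term $M$ is \emph{left invertible} in
$\Th$ if $L(Mx)=_\Th x$ for some closed $L$. It is \emph{right invertible} in
$\Th$ if $M(Rx)=_\Th x$ for some closed $R$.
\end{defi}

The word \emph{invertible}, used alone, will always mean closed and invertible on
both sides in $\Hs$. The two inverses of an invertible term $w$ agree up to
$\approx$, and we write $w^{-1}$ for either of them.

\subsection{Hereditary permutations}

\begin{defi}[hereditary permutations]
The \emph{hereditary permutations on a variable $v$} are defined coinductively as
the Böhm trees
\[ \lambda v_1\dots v_n.\,v\,T_1\cdots T_n \]
such that, for some permutation $\pi$ of $\{1,\dots,n\}$, each $T_i$ is a
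hereditary permutation on $v_{\pi(i)}$. The variables $v,v_1,\dots,v_n$ are
distinct, and $n$ may be $0$.
\end{defi}

\begin{thm}[{\cite{BK80}, \cite[\S21.2]{Bar84}}]\label{thm:BK}
A closed term $w$ is invertible iff $\BT(wv)$ is a hereditary permutation on $v$.
\end{thm}

\subsection{Wrappers and disguises}

\begin{defi}[wrappers, disguises]
A term $W$ is a \emph{wrapper on $v$} if $W\approx wv$ for some invertible $w$.
A \emph{disguise} of a term $A$ is a term $W[A/v]$, where $W$ is a wrapper on $v$.
\end{defi}

A wrapper may have free variables other than $v$. Being a disguise is a syntactic
notion: the term $A$ itself is substituted in $W$.

\begin{lem}[unfolding a wrapper]\label{lem:unfold}
If $W$ is a wrapper on $v$, then
\[ W\reds\lambda v_1\dots v_n.\,v\,W_1\cdots W_n \]
where, for some permutation $\pi$ of $\{1,\dots,n\}$, each $W_i$ is a wrapper on
$v_{\pi(i)}$.
\end{lem}

\begin{proof}
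Let $W\approx wv$. By Theorem~\ref{thm:BK}, $wv$ has a \textsc{hnf}
$\lambda v_1\dots v_m.vN_1\cdots N_m$ such that each $\BT(N_i)$ is a hereditary
permutation on $v_{\pi(i)}$. This tree contains no $\bot$, and its only free
variable is $v_{\pi(i)}$. It is therefore unchanged when $\I$ is substituted for
the other free variables of $N_i$. Abstracting $v_{\pi(i)}$ in the resulting term
and using Theorem~\ref{thm:BK} again, we get an invertible $w_i$ with
$N_i\approx w_iv_{\pi(i)}$. For $i>m$, put $w_i=\I$ and $\pi(i)=i$.

The term $W$ is solvable, say
$W\reds\lambda v_1\dots v_n.yW_1\cdots W_{n'}$. Applying $W$ and $wv$ to
$v_1,\dots,v_p$, with $p\geq m,n$, gives
\[ y\,W_1\cdots W_{n'}\,v_{n+1}\cdots v_p\;\approx\;
   v\,(w_1v_{\pi(1)})\cdots(w_pv_{\pi(p)}). \]
By Fact~\ref{fact:H} we have $y=v$, $n'=n$, and $W_i\approx w_iv_{\pi(i)}$ for
$i\leq n$. For $n<i\leq p$ we have $v_i\approx w_iv_{\pi(i)}$, and comparing head
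variables gives $\pi(i)=i$. Hence $\pi$ permutes $\{1,\dots,n\}$.
\end{proof}

It follows that, for a wrapper $W$ on $v$ and any terms $\vec N$, the term
$W\vec N$ has a \textsc{hnf} whose head is the free variable $v$.

\begin{lem}\label{lem:disguise}\hfill
\begin{enumerate}
\item Every term is a disguise of itself, and a disguise of a disguise of $A$ is
  a disguise of $A$.
\item If $W$ is a wrapper on $v$ and $u\neq v$, then $W[N/u]$ is a wrapper on $v$.
\item If $B$ is a disguise of $A$, then $B[N/u]$ is a disguise of $A[N/u]$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable of a wrapper can be renamed, so we take it fresh. For (1), $v$ is a
wrapper on $v$. If $W\approx wv$ and $W'\approx w'v'$, then
$W'[W/v']\approx w'(wv)$ is a wrapper on $v$, since invertible terms compose. For
(2), $W[N/u]\approx(wv)[N/u]=wv$. Finally, (3) follows from (2) and from the
identity $W[A/v][N/u]=W[N/u]\big[A[N/u]/v\big]$.
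\end{proof}

\section{The Taylor expansion and the rank of a term}\label{sec:tay}

\subsection{Resource approximants}

We recall what we need from \cite{CV23}. \emph{Resource terms} are given by
\[ s,t\;::=\;x\;\mid\;\lambda x.s\;\mid\;\langle s\rangle[t_1,\dots,t_n], \]
where the argument of an application is a finite multiset. The \emph{size} $|s|$
is the number of variable occurrences, abstractions and applications in $s$. A
redex $\langle\lambda x.s\rangle[t_1,\dots,t_n]$ reduces to the set of all terms
obtained by distributing $t_1,\dots,t_n$ bijectively over the free occurrences of
$x$ in $s$. This set is empty if the numbers do not match. The constructors are
extended to finite sets by linearity, which defines a reduction
$\longrightarrow_r$ on finite sets.

The \emph{Taylor expansion} $\Tay(M)$ is the set of \emph{approximants} of $M$.
The only approximant of $x$ is $x$. Those of $\lambda x.M$ are the $\lambda x.s$
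with $s\in\Tay(M)$. Those of $MN$ are the $\langle s\rangle[t_1,\dots,t_n]$ with
$s\in\Tay(M)$ and all $t_i\in\Tay(N)$. The constant $\bot$ has none.

This definition also applies to the set $\linf$ of possibly infinite terms in
which every infinite branch enters infinitely many arguments. We write $\redi$
for the strongly convergent reduction of this calculus; it contains $\reds$.

\begin{thm}[\cite{CV23}]\label{thm:taylor}
Let $M,N\in\linf$.
\begin{enumerate}
\item Contracting a redex of $s$ yields terms of size less than $|s|$. Every
  finite set $S$ has a unique normal form, and
  $\nf(S)=\bigcup_{s\in S}\nf(s)$ \textup{(Lemmas 3.7 and 3.9)}.
\item If $M\redi N$, there are finite sets $S_s$, for $s\in\Tay(M)$, such that
  $s\longrightarrow_r^*S_s$ and $\Tay(N)=\bigcup_sS_s$ \textup{(Theorem 4.21)}.
\item If $M$ reduces to $N$ by one head step, then contracting the head redex of
  any $s\in\Tay(M)$ yields a subset of $\Tay(N)$ \textup{(Lemma 5.4)}.
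\item $M$ is solvable iff $\nf(s)\neq\emptyset$ for some $s\in\Tay(M)$
  \textup{(Theorem 5.6)}.
\item $\bigcup_{s\in\Tay(M)}\nf(s)=\Tay(\BT(M))$ \textup{(Theorem 5.20)}.
\end{enumerate}
\end{thm}

\subsection{The rank}

\begin{defi}[rank]
The \emph{rank} $\rk M$ is the least size of an $s\in\Tay(M)$ such that
$\nf(s)\neq\emptyset$. It is $\infty$ if there is no such $s$.
\end{defi}

\begin{lem}\label{lem:rank}\hfill
\begin{enumerate}
\item $\rk M<\infty$ iff $M$ is solvable.
\item If $M\redi N$, and in particular if $M\reds N$, then $\rk N\leq\rk M$.
\item If $M$ is solvable and reduces to $N$ by one head step, then
  $\rk N<\rk M$.
\item $\rk M\leq\rk{\lambda\vec x.M\vec N}$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is Theorem~\ref{thm:taylor}(4). For (2) and (3), take $s\in\Tay(M)$ of
size $\rk M$ with $\nf(s)\neq\emptyset$. It reduces to a finite set
$S\subseteq\Tay(N)$ whose elements have size at most $|s|$, and less than $|s|$
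in case (3). Since $\nf(S)=\nf(s)$, one of them has a non-empty normal form.

For (4), an approximant $t$ of $\lambda\vec x.M\vec N$ has the shape
$\lambda\vec x.\langle\cdots\langle s\rangle\bar t_1\cdots\rangle\bar t_n$ with
$s\in\Tay(M)$. We have $|s|\leq|t|$, and $\nf(s)=\emptyset$ implies
$\nf(t)=\emptyset$ by linearity.
\end{proof}

\begin{rem}
The rank is a close relative of de Carvalho's measure of execution time
\cite{dC18}. In Section~\ref{sec:sim} we apply Lemma~\ref{lem:rank}(2) to finite
reductions only, a case that goes back to \cite{Vau19}. The infinitary case of
Theorem~\ref{thm:taylor}(2) is used in Section~\ref{sec:finite}.
\end{rem}

\section{Simulating a computation up to permutations}\label{sec:sim}

We fix two variables $a$ and $c$, and we call a term \emph{faithful} if it is a
wrapper on $c$. A faithful term is solvable, so its rank is finite. Our aim is to
translate each program $C$ into a normal form $C^\bullet$ such that
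\begin{center}
$C$ halts iff $C^\bullet[A/a]$ is faithful for some invertible $A$.
\end{center}
We first choose a convenient language of programs (Lemma~\ref{lem:halting}). We
then isolate a class of functions that can be called safely through a disguise
(Lemma~\ref{lem:call}), and build the translation from such functions only. A
descent on the rank concludes the proof (Theorem~\ref{thm:robust}).

\begin{exa}
Freezing the redexes is not enough. With $\Delta=\lambda x.xx$, the divergent term
$\K\,\Omega\,c$ becomes $a\,\K\,(a\Delta\Delta)\,c$. If we substitute the
invertible term $\lambda zxy.zyx$ for $a$, the latter reduces to $c$.
\end{exa}

\subsection{A calculus of binary calls}

\begin{defi}[commands]
\emph{Values} and \emph{commands} are defined by
\[ V\;::=\;x\;\mid\;\lambda xz.C \qquad\qquad
   C\;::=\;\halt\;\mid\;V_0V_1V_2, \]
using variables other than $a$ and $c$. Closed commands are evaluated by the
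single rule $(\lambda xz.C)V_1V_2\rhd C[V_1/x][V_2/z]$. A closed command
\emph{halts} if it evaluates to $\halt$.
\end{defi}

Evaluation is deterministic, and a closed command that does not halt has an
infinite evaluation. The next lemma is a variant of Plotkin's call-by-name
continuation-passing translation \cite{Plo75}.

\begin{lem}\label{lem:halting}
The set of closed commands that halt is $\Sigma^0_1$-complete.
\end{lem}

\begin{proof}
This set is clearly recursively enumerable. Let $o=\lambda xz.\halt$. We map
$\lambda$-terms, and finite lists of $\lambda$-terms, to values:
\begin{align*}
x^\circ&=x, &
\varepsilon^\circ&=\lambda fd.\,\halt,\\
(\lambda x.M)^\circ&=\lambda kd.\,k\,(\lambda xk'.M^\circ k'o)\,o, &
(N{::}\sigma)^\circ&=\lambda fd.\,fN^\circ\sigma^\circ,\\
(MN)^\circ&=\lambda kd.\,M^\circ(\lambda fd'.fN^\circ k)\,o,
\end{align*}
where $k,k',f,d,d'$ are fresh. We have $(M[N/x])^\circ=M^\circ[N^\circ/x]$. For
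closed terms and lists, it follows that
\begin{align*}
(MN)^\circ\,\sigma^\circ\,o&\;\rhd\;M^\circ\,(N{::}\sigma)^\circ\,o,\\
(\lambda x.M)^\circ\,(N{::}\sigma)^\circ\,o&\;\rhd^3\;
   (M[N/x])^\circ\,\sigma^\circ\,o,\\
(\lambda x.M)^\circ\,\varepsilon^\circ\,o&\;\rhd^2\;\halt.
\end{align*}
So $M^\circ\varepsilon^\circ o$ halts iff the weak head reduction of the closed
term $M$ terminates, which is a $\Sigma^0_1$-complete property.
\end{proof}

\subsection{Calling a function through a disguise}

\begin{defi}[guarded functions]
A term $\varphi=\lambda x_1\dots x_k.B$ is \emph{guarded of arity $k$} if each
$x_i$ satisfies one of the following conditions:
\begin{itemize}
\item $x_i$ is \emph{called}, that is $B=x_i\vec N$ for some terms $\vec N$;
\item $x_i$ is \emph{lossy}, that is $B[P/x_i]\approx B[P'/x_i]$ for some closed
  terms $P\not\approx P'$.
\end{itemize}
\end{defi}

A variable that is not free in $B$ is lossy: take $P=\I$ and $P'=\Omega$.

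\begin{lem}[guarded calls]\label{lem:call}
Let $\varphi=\lambda x_1\dots x_k.B$ be guarded of arity $k\geq1$, and let $\Phi$
be a disguise of $\varphi$. Suppose that $G=\Phi A_1\cdots A_j$ is faithful, with
$j\leq k$. Then $j=k$. Moreover, there are a permutation $\pi$ of $\{1,\dots,k\}$
and disguises $A_i'$ of $A_{\pi(i)}$ such that the term
\[ G'=B[A_1'/x_1,\dots,A_k'/x_k] \]
is faithful and $\rk{G'}<\rk G$.
\end{lem}

\begin{proof}
Write $\Phi=W[\varphi/v]$, and let
$W\reds\lambda v_1\dots v_n.vW_1\cdots W_n$ and $\pi$ be given by
Lemma~\ref{lem:unfold}. The variables $v,v_1,v_2,\dots$ are chosen fresh; in
particular they differ from $c$ and are not free in $\varphi,A_1,\dots,A_j$. Let
$m=\max(n,k)$. For $n<i\leq m$, put $W_i=v_i$ and $\pi(i)=i$. For each $i\leq m$,
choose an invertible $w_i$ with $W_i\approx w_iv_{\pi(i)}$, and define
\[ W_i'=W_i[\varphi/v,A_1/v_1,\dots,A_j/v_j],\qquad
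   Y_i=\begin{cases}
        w_iA_{\pi(i)}&\text{if }\pi(i)\leq j,\\
        w_iv_{\pi(i)}&\text{otherwise.}
       \end{cases} \]
Then $W_i'\approx Y_i$. Let $g$ be invertible with $G\approx gc$. We have
\begin{equation}\label{eq:call}
\varphi\,Y_1\cdots Y_m\;\approx\;G\,v_{j+1}\cdots v_m\;\approx\;
g\,c\,v_{j+1}\cdots v_m.
\end{equation}

We claim that $\pi(i)\leq j$ for all $i\leq k$. Suppose on the contrary that
$i\leq k$ and $\pi(i)=l>j$, so that $Y_i=w_iv_l$.
\begin{itemize}
\item If $x_i$ is called, the left-hand side of \eqref{eq:call} reduces to a term
  $w_iv_l\vec N$, hence it has a \textsc{hnf} with head $v_l$. The right-hand side
  has a \textsc{hnf} with head $c$. This contradicts Fact~\ref{fact:H}.
\item If $x_i$ is lossy, with witnesses $P$ and $P'$, put $Q=w_i^{-1}P$ and
  $Q'=w_i^{-1}P'$. In the left-hand side of \eqref{eq:call}, the variable $v_l$
  occurs in $Y_i$ only. Substituting $Q$ or $Q'$ for $v_l$ therefore gives the
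  same result up to $\approx$. The right-hand side inherits this property:
  \[ (g\,c\,v_{j+1}\cdots v_m)[Q/v_l]\;\approx\;
     (g\,c\,v_{j+1}\cdots v_m)[Q'/v_l]. \]
  Substituting $g^{-1}(\lambda v_{j+1}\dots v_m.v_l)$ for $c$, we obtain
  $Q\approx Q'$. Hence $P\approx P'$, a contradiction.
\end{itemize}
The claim implies that $j=k$, and that $\pi$ permutes both $\{1,\dots,k\}$ and
$\{k+1,\dots,m\}$. For $i\leq k$, let $A_i'=W_i'$. It is a disguise of
$A_{\pi(i)}$ by Lemma~\ref{lem:disguise}(2).

Let us show that $G'$ is faithful. We have $G'\approx\varphi Y_1\cdots Y_k$, and no
$v_i$ is free in the latter term. Hence $G\approx hG'$, where
\[ h=\lambda u\,v_{k+1}\dots v_m.\,
     u\,(w_{k+1}v_{\pi(k+1)})\cdots(w_mv_{\pi(m)}). \]
The term $h$ is invertible: its inverse is
$\lambda u\,v_{k+1}\dots v_m.\,uX_{k+1}\cdots X_m$ with
$X_{\pi(i)}=w_i^{-1}v_i$. So $G'\approx h^{-1}(gc)$ is faithful.

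Finally, $G\reds\lambda v_{k+1}\dots v_m.\,\varphi W_1'\cdots W_m'$, and
$\varphi A_1'\cdots A_k'$ reduces to $G'$ by $k$ head steps. By
Lemma~\ref{lem:rank},
\[ \infty>\rk G\geq\rk{\lambda v_{k+1}\dots v_m.\,\varphi W_1'\cdots W_m'}
   \geq\rk{\varphi A_1'\cdots A_k'}>\rk{G'}. \qedhere \]
\end{proof}

\subsection{The translation and its perturbations}

We use three templates. In each of them, the bound variables $k,y,u,d$ are fresh
for the parameters.
\begin{align*}
\Bx(F)&=\lambda k.\,kF,\\
\Fun_{x,z}(G)&=\lambda xy.\,x\,\big(\lambda d.\,
   y\,(\lambda z.\,z\,(\lambda d.G))\,\K\big),\\
\Call(U_0,U_1,U_2)&=U_0\,\big(\lambda u.\,u\,U_1\,(\lambda kd.\,kU_2)\big).
\end{align*}

\begin{defi}[translation]
Values and commands are translated into $\lambda$-terms by
\begin{align*}
x^\bullet&=x, &
(\lambda xz.C)^\bullet&=\Bx(\Fun_{x,z}(C^\bullet)),\\
\halt^\bullet&=c, &
(V_0V_1V_2)^\bullet&=\Call(aV_0^\bullet,V_1^\bullet,V_2^\bullet).
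\end{align*}
\end{defi}

The term $C^\bullet$ is $\beta$-normal, because every application in it has a
variable in head position. If $C$ is closed, its free variables are among $a$ and
$c$. The translation commutes with the substitution of values.

\begin{lem}[simulation without permutations]\label{lem:complete}
If the closed command $C$ halts, then $C^\bullet[\I/a]\reds c$.
\end{lem}

\begin{proof}
It suffices to simulate one step
$(\lambda xz.C_0)V_1V_2\rhd C_0[V_1/x][V_2/z]$ between closed commands. With $\I$
in place of $a$, let $G_0$ be the translation of $C_0$, and let $U_i=\Bx(F_i)$ be
those of the three values, so that $F_0=\Fun_{x,z}(G_0)$. Put
\[ Y=\lambda kd.kU_2,\qquad Z=\lambda z.z\,(\lambda d.G_0[U_1/x]),\qquad
   G_1=G_0[U_1/x][U_2/z]. \]
Then $\Call(\I U_0,U_1,U_2)$ reduces successively to
\begin{gather*}
U_0\,(\lambda u.uU_1Y),\quad (\lambda u.uU_1Y)\,F_0,\quad F_0\,U_1\,Y,\quad
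U_1\,(\lambda d.YZ\K),\quad (\lambda d.YZ\K)\,F_1,\\
Y\,Z\,\K,\quad Z\,U_2,\quad U_2\,(\lambda d.G_1),\quad
(\lambda d.G_1)\,F_2,\quad G_1. \qedhere
\end{gather*}
\end{proof}

When $a$ is an arbitrary invertible term, the values that are passed around pick
up disguises. We describe the resulting terms as follows.

\begin{defi}[perturbations]
The sets $\Per(V)$ and $\Per(C)$ are defined by induction:
\begin{itemize}
\item $\Per(x)$ is the set of disguises of $x$;
\item $\Per(\lambda xz.C)$ is the set of disguises of the terms
  $\Bx(\Fun_{x,z}(G))$ with $G\in\Per(C)$;
\item $\Per(\halt)=\{c\}$;
\item $\Per(V_0V_1V_2)$ is the set of terms $\Call(U_0,U_1,U_2)$ with
  $U_i\in\Per(V_i)$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:pert}\hfill
\begin{enumerate}
\item A disguise of an element of $\Per(V)$ belongs to $\Per(V)$.
\item If $A$ is invertible, then $C^\bullet[A/a]\in\Per(C)$.
\item If $G\in\Per(C)$ and $U\in\Per(V)$, with $V$ closed, then
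  $G[U/x]\in\Per(C[V/x])$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from Lemma~\ref{lem:disguise}(1). Items (2) and (3) are proved
by induction, together with the same statements for values. For (2), we use (1)
and the fact that $AU$ is a disguise of $U$. For (3), Lemma~\ref{lem:disguise}(3)
shows that the substitution turns a disguise of $x$ into a disguise of $U$, which
belongs to $\Per(V)$ by (1). The other cases follow from the same lemma and the
induction hypothesis, since the templates commute with substitution.
\end{proof}

\subsection{The descent argument}

\begin{lem}[simulation up to permutations]\label{lem:step}
Let $C\rhd C'$ be closed commands, and let $G\in\Per(C)$ be faithful. Then there
is a faithful $G'\in\Per(C')$ such that $\rk{G'}<\rk G$.
\end{lem}

\begin{proof}
Write $C=(\lambda xz.C_0)V_1V_2$. The closed values $V_1$ and $V_2$ are
abstractions. Hence
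\[ G=U_0\,(\lambda u.uU_1Y),\qquad Y=\lambda kd.kU_2, \]
where each $U_i$ is a disguise of some $\Bx(F_i)$, where $U_1\in\Per(V_1)$ and
$U_2\in\Per(V_2)$, and where $F_0=\Fun_{x,z}(G_0)$ with $G_0\in\Per(C_0)$.

All the functions that we shall meet are guarded:
\begin{itemize}
\item the terms $\lambda k.k\vec N$, and the terms $\lambda d.N$ with $d$ not free
  in $N$, are guarded of arity~$1$;
\item $Y$ and $\K$ are guarded of arity~$2$, since their first variable is called
  and their second one does not occur;
\item $F_0$ is guarded of arity~$2$. Indeed, $x$ is called, and $y$ only occurs in
  a subterm $yN\K$. For $P=\lambda kd.d\,\I\,\I$ and $P'=\lambda kd.\I$, both
  $PN\K$ and $P'N\K$ reduce to $\I$. We have $P\not\approx P'$, as one sees by
  applying both to $\I$ and $\Omega$. So $y$ is lossy.
\end{itemize}

We now apply Lemma~\ref{lem:call} nine times, starting from $G$. Each application
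yields a faithful term of smaller rank. We use without mention that a disguise of
a disguise is a disguise.
\begin{enumerate}
\item The call to $\Bx(F_0)$ yields $X_1F_0$, where $X_1$ is a disguise of
  $\lambda u.uU_1Y$.
\item This yields $X_2U_1Y$, where $X_2$ is a disguise of $F_0$.
\item Here there are two permutations. If the arguments were exchanged, we would
  get a disguise of $Y$ applied to a single argument. As $Y$ has arity $2$,
  Lemma~\ref{lem:call} says that such a term is not faithful. So we get
  \[ U_1'\,(\lambda d.Y'Z\K),\qquad
     Z=\lambda z.z\,(\lambda d.G_0[U_1'/x]), \]
  where $U_1'$ and $Y'$ are disguises of $U_1$ and $Y$.
\item The call to $\Bx(F_1)$ yields $X_4F_1$, where $X_4$ is a disguise of
  $\lambda d.Y'Z\K$.
\item This yields $Y'Z\K$.
\item Again there are two permutations. An exchange would give a disguise of $\K$
  applied to the single argument $U_2$, which is not faithful. So we get $Z'U_2$,
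  where $Z'$ is a disguise of $Z$.
\item This yields $U_2'\,(\lambda d.G')$, where $U_2'$ is a disguise of $U_2$ and
  $G'=G_0[U_1'/x][U_2'/z]$.
\item The call to $\Bx(F_2)$ yields $X_8F_2$, where $X_8$ is a disguise of
  $\lambda d.G'$.
\item This yields $G'$.
\end{enumerate}
By Lemma~\ref{lem:pert}, we have $U_1'\in\Per(V_1)$ and $U_2'\in\Per(V_2)$, and
therefore $G'\in\Per(C_0[V_1/x][V_2/z])=\Per(C')$.
\end{proof}

\begin{thm}[simulation theorem]\label{thm:robust}
For every closed command $C$, the following are equivalent:
\begin{enumerate}
\item $C$ halts;
\item $C^\bullet[\I/a]\reds c$;
\item $C^\bullet[A/a]$ is faithful for some invertible $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:complete} shows that (1) implies (2), and (2) clearly implies (3).
Assume (3). By Lemma~\ref{lem:pert}(2), the faithful term $G=C^\bullet[A/a]$
belongs to $\Per(C)$, and its rank is finite. By Lemma~\ref{lem:step}, the
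evaluation of $C$ has at most $\rk G$ steps. So $C$ halts.
\end{proof}

\section{One-sided inverses and undecidability}\label{sec:undec}

It remains to express condition (3) of Theorem~\ref{thm:robust}, which involves
two-sided inverses, as the existence of a single one-sided inverse.

\subsection{From inverses to equations}

The first lemma is a simple case of the correspondence between left inverses and
systems of equations studied in \cite{BT91}.

\begin{lem}[extraction]\label{lem:extract}
Let $N=\lambda u_1\dots u_m.\,xN_1\cdots N_k$, where $x$ is none of the $u_i$, and
let $L$ be a closed term such that $LN\approx x$. Then there are a substitution
$\theta$ for $u_1,\dots,u_m$ and distinct fresh variables $z_1,\dots,z_k$ such
that $N_i\theta\approx z_i$ for all $i$.
\end{lem}

\begin{proof}
Let $f$ be fresh. The term $Lf$ is solvable, since its instance $LN$ is. Let
$\lambda v_1\dots v_p.\,yA_1\cdots A_q$ be a \textsc{hnf} of $Lf$, and take fresh
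variables $z_1,\dots,z_n$ with $n\geq p+m$. We have
$LNz_1\cdots z_n\approx xz_1\cdots z_n$.

If $y$ were bound, the left-hand side would have a \textsc{hnf} with head some
$z_i$, contradicting Fact~\ref{fact:H}. So $y=f$, and $LNz_1\cdots z_n$ reduces to
$N$ applied to at least $m$ arguments. Let $\theta$ send $u_1,\dots,u_m$ to the
first $m$ of them. For some terms $\vec E$, we get
\[ x\,(N_1\theta)\cdots(N_k\theta)\,\vec E\;\approx\;x\,z_1\cdots z_n, \]
and we conclude by Fact~\ref{fact:H}(2).
\end{proof}

\begin{lem}[testing for faithfulness]\label{lem:test}
Let $G$ be a term with no free variable other than $c$. If there are closed terms
$B$ and $B'$ such that $BG\approx c$ and $B'(\lambda c.yG)\approx y$, then
$\lambda c.G$ is invertible. In particular, $G$ is faithful.
\end{lem}

\begin{proof}
The term $B$ is a left inverse of $\lambda c.G$. Applying
Lemma~\ref{lem:extract} to the second equation gives a term $E$ and a variable $z$
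such that $G[E/c]\approx z$. Let $E'$ be obtained by substituting $\I$ for the
free variables of $E$ other than $z$. Then $G[E'/c]\approx z$, so $\lambda z.E'$
is a right inverse of $\lambda c.G$.
\end{proof}

\subsection{Undecidability}

\begin{defi}
Given a closed command $C\neq\halt$, we define
\begin{align*}
N_C={}&\lambda a\,b_1b_2b_3b_4.\;x\;
 \big(\lambda c.b_1(ac)\big)\;\big(\lambda y.b_2(\lambda c.y(ac))\big)\;
 \big(\lambda c.b_3C^\bullet\big)\;\big(\lambda y.b_4(\lambda c.yC^\bullet)\big),\\
M_C={}&\lambda x.N_C,\qquad\qquad M_C'=\lambda zx.\,zN_C.
\end{align*}
\end{defi}

The terms $M_C$ and $M_C'$ are closed and $\beta$-normal. They are also
$\eta$-normal: by inspection, no abstraction $\lambda v.PQ$ in them has $Q=v$.

\begin{thm}[undecidability of one-sided invertibility]\label{thm:main}
Let $\Th$ be a $\lambda$-theory such that
$\lambda\beta\eta\subseteq\Th\subseteq\Hs$. For every closed command
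$C\neq\halt$, the following are equivalent:
\begin{enumerate}
\item $C$ halts;
\item $M_C$ is left invertible in $\Th$;
\item $M_C'$ is right invertible in $\Th$.
\end{enumerate}
Hence left invertibility and right invertibility in $\Th$ of closed
$\beta\eta$-normal forms are $\Sigma^0_1$-hard. For $\Th=\lambda\beta\eta$ they
are $\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
Assume (1). By Theorem~\ref{thm:robust}, $N_C\,\I$ reduces to
\[ \lambda b_1b_2b_3b_4.\;x\,(\lambda c.b_1c)\,(\lambda y.b_2(\lambda c.yc))\,
   (\lambda c.b_3c)\,(\lambda y.b_4(\lambda c.yc)), \]
which $\eta$-reduces to $x$. So $\lambda m.m\I$ is a left inverse of $M_C$, and
(2) holds.

Assume (2). Then $LN_C\approx x$ for some closed $L$. Lemma~\ref{lem:extract}
provides a substitution for $a,b_1,\dots,b_4$ that sends the four arguments of $x$
to variables, up to $\approx$. Substitute $\I$ for all the free variables in these
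four equations. We obtain closed terms $A,B_1,\dots,B_4$ such that, writing
$G=C^\bullet[A/a]$,
\[ B_1(Ac)\approx c,\qquad B_2(\lambda c.y(Ac))\approx y,\qquad
   B_3G\approx c,\qquad B_4(\lambda c.yG)\approx y. \]
By Lemma~\ref{lem:test}, the first two equations show that
$A\approx\lambda c.Ac$ is invertible, and the last two show that $G$ is faithful.
Theorem~\ref{thm:robust} gives (1).

Next we compare (2) and (3). If $LN_C=_\Th x$, put $R=\lambda un.u(Ln)$. Then
$M_C'(Ru)=_\Th\lambda x.u(LN_C)=_\Th u$. Conversely, if $M_C'(Ru)=_\Th u$, then
applying both sides to $x$ gives $RuN_C=_\Th ux$. Substituting $\I$ for $u$, we
see that $R\,\I$ is a left inverse of $M_C$.

Hardness now follows from Lemma~\ref{lem:halting}. In $\lambda\beta\eta$, both
properties are recursively enumerable by definition.
\end{proof}

Following \cite{BT91,BP88}, say that terms $N_1,\dots,N_k$ are
\emph{$X$-separable} in $\Th$ if some substitution for the variables of $X$ makes
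them equal in $\Th$ to distinct fresh variables.

\begin{cor}[undecidability of $X$-separability]\label{cor:sep}
If $\lambda\beta\eta\subseteq\Th\subseteq\Hs$, then $X$-separability in $\Th$ of
$\beta\eta$-normal forms is undecidable, even for one term and one unknown.
\end{cor}

\begin{proof}
Consider the normal form $\lambda x.bN_C$, with $X=\{b\}$. If $L$ is a left
inverse of $M_C$, then substituting $\lambda n.z(Ln)$ for $b$ gives a term equal
to $z$. Conversely, suppose that $\lambda x.BN_C=_\Th z$. Substituting $\I$ for
$z$ and for all the free variables of $B$ turns $B$ into a left inverse of $M_C$.
\end{proof}

\subsection{Finite and infinite inverses}\label{sec:finite}

One might hope for a simpler criterion by admitting infinite, possibly
non-computable inverses, or by moving to Morris's theory $\Hp\subseteq\Hs$. The
latter identifies two terms when they have a normal form in the same contexts. We
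show that neither change affects the problem, by a continuity argument.

\begin{prop}\label{prop:finite}
For a closed finite term $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is left invertible in $\lambda\beta\eta$;
\item $M$ is left invertible in $\Hp$;
\item there are a closed $L\in\linf$ and a finite $\beta$-normal term $N=_\eta x$
  such that $L(Mx)\redi N$.
\end{enumerate}
The same holds for right invertibility, with $M(Lx)$ in place of $L(Mx)$.
\end{prop}

\begin{proof}
Clearly (1) implies (2). If $L(Mx)$ equals $x$ in $\Hp$, then it has a
$\beta$-normal form $N$. Since $\Hp$ is consistent, Böhm's theorem gives
$N=_\eta x$. So (2) implies (3).

Assume (3). Let $t$ be the approximant of $N$ in which every multiset is a
singleton. It is normal, and $N$ is the only tree that it approximates. By
Theorem~\ref{thm:taylor}(2), there is $s\in\Tay(L(Mx))$ such that $t\in\nf(s)$.
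Let $L_0$ be obtained from $L$ by replacing with $\I$ the subterms lying under
more than $|s|$ constructors. Then $L_0$ is finite and closed, and
$s\in\Tay(L_0(Mx))$. By Theorem~\ref{thm:taylor}(5), $t$ approximates
$\BT(L_0(Mx))$, so this tree is $N$. Thus $L_0(Mx)\reds N$, which gives (1).

The proof for right inverses is the same.
\end{proof}

\begin{cor}
In every $\lambda$-theory between $\lambda\beta\eta$ and $\Hp$, left invertibility
and right invertibility of closed $\beta\eta$-normal forms are
$\Sigma^0_1$-complete.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:finite}, these problems coincide with those for
$\lambda\beta\eta$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

\paragraph{\bf Summary.}
We proved that one cannot decide whether a normal form has a left inverse, or a
right inverse, modulo $\beta\eta$-conversion (Theorem~\ref{thm:main}). The
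criteria known for two-sided inverses and for $\beta$-conversion therefore have no
analogue in this case. The cause is that a one-sided inverse can be forced to
contain a hereditary permutation, and that arbitrary computations can be run
through an unknown hereditary permutation (Theorem~\ref{thm:robust}). The Taylor
expansion provided a finite quantity which these computations consume and which
the permutation cannot increase.

\medskip

\paragraph{\bf Further work.}
For $\Hs$ we only obtained a lower bound. Equality in this theory is $\Pi^0_2$, so
one-sided invertibility is $\Sigma^0_3$, and we do not know its exact degree on
normal forms. Neither do we know whether some normal form is left invertible in
$\Hs$ without being so in $\lambda\beta\eta$. An example could come from a variant
of our translation that produces an infinite $\eta$-expansion of $c$ instead of
halting.

Our translation both duplicates and erases variables. It would be interesting to
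know whether the problem becomes decidable for affine normal forms, or for those
of the $\lambda I$-calculus.

\end{document}
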